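# The Multi-component Correlated Basis Function Method to All Orders: Convergence and Application to Multilayered Dipolar Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry the multi-component correlated basis function (CBF) method to arbitrary order $n$ in the correlation fluctuations and prove that it converges. We treat two-dimensional Bose mixtures with Jastrow-Feenberg ground states that may have the singular core and the $1/r$ phonon tail of dipolar gases. The error of the density response matrix, averaged over wave vectors, falls as a power of $n$, with a constant independent of the system size. Neither the density nor the correlations need to be small. For pair-correlated ground states, order $n$ also satisfies $2n$ sum rules exactly. For dipolar multilayers we obtain convergence of the absorption spectrum and a bound, valid to all orders, on the weight outside its main peak.

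## I. Introduction

Ultracold Bose gases can be prepared with several distinguishable components, for example by distributing dipolar particles over the planes of a deep optical lattice. Each plane is then a component, and the dipole-dipole interaction couples the planes. Once this coupling is strong, the excitations are out of reach of mean field theory.

The CBF method [1,2] describes excitations by letting the correlations of the ground state fluctuate in time. One-body fluctuations give the Bijl-Feynman (BF) approximation, and pair fluctuations add a self energy. Rader, Hebenstreit and Zillich [3] derived the pair theory for mixtures and found that a single peak dominates the absorption of eight strongly coupled dipolar layers. The same theory was applied to bilayers in Ref. [4]. Triplet fluctuations were left open in Ref. [3].

Higher fluctuations have been summed approximately for one component in the dynamic many-body theory (DMBT) of Ref. [5], which agrees very well with neutron scattering from $^4$He [6]. DMBT has recently been applied to single impurities [7]. The underlying expansion is also used in time-dependent variational Monte Carlo [8]. All of this work assumes that fluctuations of a few particles suffice in a macroscopic system. The expansion is trivially exact at order $N$, the total particle number, but that says nothing about a fixed order as $N\to\infty$. To our knowledge no error bound uniform in $N$ has been available, even for one component.

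In this paper we prove such a bound for any number of components. We use neither the convolution approximation nor the uniform limit approximation. As in the derivation of Ref. [3], the input state $\Psi_0$ is taken to be an exact eigenstate. Throughout, "exact response" therefore means the response of the Hamiltonian whose ground state is $\Psi_0$.

Our proof uses the familiar equivalence of this Hamiltonian with the generator of interacting Brownian particles. For such systems, approximation by local functions has been studied without rates, for instance in Ref. [9]. Our static estimates adapt the isotropic averaging of Leblé and Thoma [10], and related local laws for Riesz gases are proved in Ref. [11]. We also use the IMS localization formula [12] and a standard finite-speed-of-propagation argument [13]. The main new step is to freeze the long-ranged force by localizing in its own Fourier coefficients. This allows the phonon tail and the singular core to be treated together.

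Section II sets up the method and states the theorem, and Section III applies it to dipolar layers. The derivations are in the appendices.

## II. Correlated Basis Function Theory

We consider $L$ bosonic components in a periodic square of side $\Lambda$ and area $\Omega$. The partial densities are $\rho_\alpha$, their sum is $\rho$, and $\hbar=m=1$. A configuration is denoted by $X=(x_1,\dots,x_N)$, and a pair of particle indices on a function selects the corresponding pair of components. The ground state is given by

$$|\Psi_0|^2\propto e^{-\Phi},\qquad \Phi=\sum_{i<j}\varphi_{ij}(x_i-x_j)+W(X). \tag{1}$$

Thus $-\varphi_{\alpha\beta}$ is the usual pair correlation function $u_{\alpha\beta}$. Brackets $\langle\cdot\rangle$ denote averages with $|\Psi_0|^2$. The Hamiltonian $H_0$ has the potential $E_0+\nabla^2\Psi_0/2\Psi_0$.

We call $\Psi_0$ *admissible* if $\varphi=\varphi^c+\varphi^t$ and the following three conditions hold, with a fixed range $r_c\le\Lambda/4$ and fixed positive constants.

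(i) Each core $\varphi^c_{\alpha\beta}=\varphi^c_{\beta\alpha}$ is radial, nonnegative and zero for $r\ge r_c$. It is either smooth, or singular at the origin with $\varphi^c\ge cr^{-\nu}$ for small $r$ and $|\nabla^j\varphi^c|\le C_jr^{-\nu-j}$ for all $j\ge0$. Here $0<\nu<2$.

(ii) The tail is

$$\varphi^t_{\alpha\beta}(x)=\frac1\Omega\sum_{\mathbf k\ne0}\frac{t_{\alpha\beta}(k)}{k}\,e^{i\mathbf k\cdot x}. \tag{2}$$

The real symmetric matrix $t(k)$ is smooth on $[0,\infty)$, decreases rapidly with all derivatives, and has eigenvalues at least $ce^{-k/c}$.

(iii) The optional term $W$ contains correlations of any order. It is smooth, translation invariant, symmetric within each component, and defined for all particle numbers. Adding a particle changes it by at most $C$. The gradient $\nabla_iW$ depends only on the particles within $r_c$ of $x_i$. Both $|\nabla_iW|$ and the operator norm of the Hessian of $W$ are at most $C$.

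At order $n$ the ansatz for the perturbed state is

$$\Psi(t)\propto e^{-iE_0t}e^{\delta U/2}\Psi_0,\qquad \delta U=\sum_{j=1}^n\ \sum_{i_1<\dots<i_j}\delta u_j(x_{i_1},\dots,x_{i_j};t), \tag{3}$$

where $\delta u_j$ depends on the components of its arguments. Equivalently, $\delta U$ lies in the closure $\mathcal P_n$ of the polynomials of degree at most $n$ in $\hat\rho_\alpha(\mathbf k)=\sum_{i\in\alpha}e^{i\mathbf k\cdot x_i}$. The closure is taken in the norm $\|F\|^2=\langle|F|^2+|\nabla F|^2\rangle$.

The dynamics is governed by

$$K=\Psi_0^{-1}(H_0-E_0)\Psi_0=-\tfrac12\sum_i\big(\nabla_i^2+b_i\cdot\nabla_i\big),\qquad b_i=-\nabla_i\Phi, \tag{4}$$

whose quadratic form is $\frac12\langle|\nabla F|^2\rangle$. Let $K_n$ be the operator defined by restricting this form to $\mathcal P_n$. The linearized action principle gives (Appendix A)

$$\begin{aligned}\chi^{(n)}(\mathbf k,z)&=G^{(n)}(\mathbf k,z)+G^{(n)}(\mathbf k,-z),\\ G^{(n)}_{\alpha\beta}(\mathbf k,z)&=\Omega^{-1}\big\langle\hat\rho_\alpha(\mathbf k)^*\,(z-K_n)^{-1}\hat\rho_\beta(\mathbf k)\big\rangle .\end{aligned} \tag{5}$$

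The exact functions $\chi$ and $G$ have $K$ in place of $K_n$. Evaluating (5) requires only static distribution functions of at most $2n$ particles.

Order 1 is the BF approximation. Order 2 is the theory of Ref. [3] before its closure approximations. At every order the excitation energies are nonnegative, and the lowest one at each $\mathbf k$ is an upper bound that does not increase with $n$. If $W=0$, the frequency moments $0,1,\dots,2n-1$ of the spectral function of $G^{(n)}$ are exact.

The rate of convergence depends on the static structure factor $S_{\alpha\beta}$ at long wavelengths. Put

$$I(q)=\frac1\Omega\sum_{0<k\le q}\bar S(\mathbf k),\qquad \bar S(\mathbf k)=\sum_\alpha\rho_\alpha S_{\alpha\alpha}(\mathbf k),$$

and let $p\in[1,3]$ be such that

$$I(q)\le Cq^p\qquad(q\le1). \tag{6}$$

We prove in Appendix B that **every admissible state satisfies (6) with $p=1$**. The phonon behavior $S_{\alpha\alpha}\le Ck$ gives $p=3$.

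**Theorem.** *Let $\Psi_0$ be admissible, with total density at most $\rho_{\max}$. Fix $k_m>0$, a complex number $z\notin[0,\infty)$, and*

$$\gamma<\frac p6\,\frac{|\arg z|}{\pi}.$$

*There is a constant $C$, independent of $\Lambda$ and of the particle numbers, such that for all $n\ge1$*

$$\frac1\Omega\sum_{0<k\le k_m}\big\|G^{(n)}(\mathbf k,z)-G(\mathbf k,z)\big\|\le C\,n^{-\gamma}. \tag{7}$$

Here $\|\cdot\|$ is the norm of an $L\times L$ matrix. For negative $z$, any exponent below $1/6$ is allowed for every admissible state, and any exponent below $1/2$ in the phonon case. The theorem assumes no decay of correlations and no particular phase. Since $C$ does not depend on the size, the limit $n\to\infty$ commutes with the thermodynamic limit along any sequence for which the latter exists.

## III. Results for Dipolar Multilayers

### A. Ground State

We now let the components be layers of perpendicular dipoles with spacing $d$, and we use dipole units. Two dipoles in one layer repel with $1/r^3$. Their zero-energy wave function is the Bessel function $K_0(2/\sqrt r)$ [14], so $\varphi_{\alpha\alpha}\simeq4/\sqrt r$ at short distance. This is a singular core with $\nu=1/2$. Dipoles in different layers have a smooth interaction and need no singular core.

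At large distance, zero-point sound waves produce the $1/r$ tail of Reatto and Chester [15], which is the form (2). Positivity of $t$ excludes a collapse of the stack, but it does not require repulsion between layers. For example,

$$t_{\alpha\beta}(k)=e^{-k}\big[t_0\delta_{\alpha\beta}-t_1(1-\delta_{\alpha\beta})e^{-kd|\alpha-\beta|}\big]$$

satisfies (ii) for arbitrarily large $t_1>0$, provided $t_0>(L-1)t_1$. The partial densities are unrestricted, so both the uniform and the parabolic profile of Ref. [3] are allowed.

Admissible states thus have the short- and long-distance forms used for dipolar multilayers. We do not claim that the exact ground state of the bare dipolar Hamiltonian is admissible.

### B. Dynamics

A probe tilted by an angle $\theta$ against the layers acts on layer $\alpha$ with a phase factor $v_\alpha$, and $v_\alpha=1$ for $\theta=0$. With an artificial linewidth $\eta>0$, the absorption spectrum is

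$$A^{(n)}_\theta(\mathbf k,\omega)=-\operatorname{Im}\sum_{\alpha\beta}v_\alpha^*\,\chi^{(n)}_{\alpha\beta}(\mathbf k,\omega+i\eta)\,v_\beta .$$

Applying (7) at $z=\pm(\omega+i\eta)$ gives, for every tilt angle,

$$\frac1\Omega\sum_{0<k\le k_m}\big|A^{(n)}_\theta-A_\theta\big|\le Cn^{-\gamma},\qquad \gamma<\frac{p}{6\pi}\arctan\frac{\eta}{|\omega|}. \tag{8}$$

The linewidth can also be dispensed with. Linear combinations of the functions $(z-\omega)^{-1}$ approximate uniformly any continuous function of $\omega\ge0$ that vanishes at infinity. The spectral weight measured with any such window therefore converges in the same averaged sense, uniformly in the size.

This bears on the decay thresholds. In Ref. [3] they lie at sums of BF energies, which are too high. By the theorem, a frequency window cannot retain a spurious excess or deficit of weight as the order increases.

For $W=0$, the sum rules give a test at each single $\mathbf k$ of whether a dominant peak survives all higher orders. Take any polynomial of degree at most $2n-1$ that lies below the indicator function of a frequency window on $[0,\infty)$. Its integral against the order-$n$ spectral function is a lower bound on the exact weight in that window. For $\theta=0$ the first three moments are

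$$\begin{aligned}m_0&=\sum_{\alpha\beta}\sqrt{\rho_\alpha\rho_\beta}\,S_{\alpha\beta}(\mathbf k),\qquad m_1=\tfrac12\rho k^2,\\ m_2&=\tfrac14\rho k^4+\tfrac14\sum_{\alpha\beta}\rho_\alpha\rho_\beta\int d^2x\;g_{\alpha\beta}\,(1-\cos\mathbf k\cdot x)\,(\mathbf k\cdot\nabla)^2\varphi_{\alpha\beta},\end{aligned} \tag{9}$$

where $g_{\alpha\beta}$ is the pair distribution function. The expression for $m_2$ is the multi-component form of a moment known for Brownian suspensions [16]. With $\bar\omega=m_1/m_0$, Chebyshev's inequality gives

$$\text{fraction of the weight with }|\omega-\bar\omega|\ge\Delta\ \le\ \frac{m_2/m_0-\bar\omega^2}{\Delta^2}. \tag{10}$$

This bound needs only ground state pair functions. It holds at every order $n\ge2$ and for the exact spectrum.

## IV. Conclusions and Outlook

We have extended the multi-component CBF method to all orders and shown that its truncation error decays algebraically, uniformly in the number of particles. For admissible ground states, the order needed for a prescribed accuracy does not grow with the system, at any density and correlation strength.

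The result has three limitations. First, the exponents and constants are not optimized. The exponent in (8) is small for narrow lines, so the bound is not a numerical error bar at $n=2$ or $3$. Second, the theorem controls the truncation of (3), and not the closure approximations for higher distribution functions made in Refs. [3,5]. Third, it does not control the difference between a variational ground state and the true one. No numerical calculations are reported here.

The most interesting extensions would be to the exact dipolar ground state, and to the pair superfluid, whose gapped spin mode [4] calls for a tail different from (2).

## Appendix A: Derivation of the Equations of Motion

Put $F=\frac12(\delta U-\langle\delta U\rangle)$, and let $\delta H$ be the perturbation. For any function $f$,

$$\langle f\Psi_0|H_0-E_0|f\Psi_0\rangle=\tfrac12\langle|\nabla f|^2\rangle .$$

To second order, and up to terms that do not affect the variation, the Lagrangian is therefore

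$$\tfrac12\langle|\nabla F|^2\rangle-i\langle F^*\partial_tF\rangle+2\operatorname{Re}\langle F^*\delta H\rangle .$$

Varying within $\mathcal P_n$ gives $i\partial_tF=K_nF+\delta H-\langle\delta H\rangle$. The change of the density is $\langle\hat\rho_\alpha^*(F+F^*)\rangle$. Since $K_n$ is real, this yields (5).

For explicit equations, expand $F=\sum_bf_b\hat\rho_b$ in monomials $\hat\rho_b=\prod_l\hat\rho_{\beta_l}(\mathbf q_l)$ of degree at most $n$. Let $\hat\rho_a=\prod_l\hat\rho_{\alpha_l}(\mathbf k_l)$ be another such monomial. Then

$$\sum_b\Big[z\langle\hat\rho_a^*\hat\rho_b\rangle-\frac12\sum_{l,l'}\delta_{\alpha_l\beta_{l'}}\,\mathbf k_l\cdot\mathbf q_{l'}\,\big\langle\hat\rho^*_{a\setminus l}\,\hat\rho_{b\setminus l'}\,\hat\rho_{\alpha_l}(\mathbf q_{l'}-\mathbf k_l)\big\rangle\Big]f_b=\langle\hat\rho_a^*\,\delta H\rangle , \tag{A1}$$

where $a\setminus l$ omits the $l$th factor and $\delta H$ is a probe with $\mathbf k\ne0$. The statements on excitation energies follow from the Rayleigh-Ritz principle, because the spaces $\mathcal P_n$ are nested.

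*Sum rules.* This is the standard moment-matching property of Krylov spaces. If $W=0$, then $K$ maps a sum of $j$-body terms to a sum of terms with at most $j+1$ bodies. The resulting power singularities are harmless, since $\Psi_0$ vanishes there faster than any power. Hence $K^j\hat\rho\in\mathcal P_{j+1}$, and $K_n^j\hat\rho=K^j\hat\rho$ for $j\le n-1$. Scalar products of these vectors give the moments up to $2n-2$, and the quadratic form gives the moment $2n-1$.

Equation (9) follows by taking $F=\sum_ie^{i\mathbf k\cdot x_i}$ in the identity

$$4\langle|KF|^2\rangle=\big\langle|\nabla\nabla F|^2+\nabla F^*\cdot(\nabla\nabla\Phi)\,\nabla F\big\rangle ,$$

which is obtained by integrating by parts.

*An approximate triplet closure.* This paragraph is not used in the proof and is not covered by the theorem. Let $\varepsilon_a$ be the BF energies, with $a$ labeling branch and momentum. Let $\mathcal V_{bc,a}$ be the three-mode vertex of Ref. [3] and $\Sigma$ its self energy. The closed equations of that work are the one- and two-mode sectors of

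$$\sum_a\varepsilon_a\hat a_a^\dagger\hat a_a+\tfrac12\sum_{abc}\big(\mathcal V_{bc,a}\,\hat a^\dagger_a\hat a_b\hat a_c+\text{h.c.}\big).$$

Retaining the three-mode sector gives

$$(z-\varepsilon_a-\varepsilon_b-\varepsilon_c)f_{abc}=\sum_e\big(\mathcal V^*_{ab,e}f_{ec}+\mathcal V^*_{bc,e}f_{ea}+\mathcal V^*_{ca,e}f_{eb}\big).$$

Eliminating $f_{abc}$ leaves the one-mode equation unchanged and replaces the pair equation by

$$(z-\varepsilon_a-\varepsilon_b)f_{ab}-\Big[\sum_e\Sigma_{ae}(z-\varepsilon_b)f_{eb}+\sum_{cde}\frac{\mathcal V_{cd,a}\mathcal V^*_{bd,e}\,f_{ec}}{z-\varepsilon_b-\varepsilon_c-\varepsilon_d}+(a\leftrightarrow b)\Big]=\sum_c\mathcal V^*_{ab,c}f_c . \tag{A2}$$

For one component, the first term in the bracket gives the first iterate of the DMBT equation [5]. The second is an exchange term of the same order, which that equation omits. Fourth-order terms of this kind were studied for $^4$He in Ref. [17].

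## Appendix B: Ground State Estimates

From now on $r_c=1$, and the constants $C,c>0$ never depend on $\Lambda$ or on the particle numbers. We write $|x|$ for the distance on the torus and $B_R$ for the disk of radius $R$ about the origin. We divide the torus into cells $a$ of side about one, with occupation numbers $n_a$.

Split the sum (2) smoothly into dyadic shells $k\sim q$. By Poisson summation, a shell with $q\le1$ contributes at most $Cq^{1+j}(1+q|x|)^{-m}$ to $\nabla^j\varphi^t$, for any $m$. The shells with $q>1$ give a rapidly decreasing function. Hence

$$|\nabla^j\varphi^t(x)|\le C_j(1+|x|)^{-1-j}\qquad(j\ge1). \tag{B1}$$

**Lemma.** *For an admissible state the following hold.*

*(a) The number $N_R$ of particles in $B_R$ satisfies $\langle e^{4N_R}\rangle\le e^{CR^2}$ for $R\ge1$.*

*(b) The probability that a given cell contains a particle within $2/M$ of a partner with which it has a singular core is at most $Ce^{-cM^\nu}$.*

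*(c) $I(q)\le Cq$ for $q\le1$, and $I(q)\le Cq^2$ for $q\ge1$.*

*Proof.* (a) Let $P$ be the periodized Poisson kernel, the probability density with Fourier coefficients $e^{-hk}$. It satisfies $P(x)\le C(1+|x|)^{-3}$. Let $X^{i,y}$ be $X$ with particle $i$ displaced by $y$, and define

$$\kappa_i=\Phi(X)-\int d^2y\,P(y)\,\Phi(X^{i,y}).$$

Then

$$\kappa_i=\sum_{j\ne i}\varphi^c_{ij}+\sum_j\psi_{ij}+O(1),\qquad \hat\psi(k)=t(k)\frac{1-e^{-hk}}{k}-\hat\varphi^c(k)e^{-hk}. \tag{B2}$$

The bounded remainder collects $W$, the term $j=i$, and the zero mode, which is proportional to the density.

Since $(e^{hk}-1)/k\ge he^{hk/2}$, condition (ii) lets us fix $h$ so large that $\hat\psi(k)\ge e^{-hk}$ as a matrix. Moreover $|\psi(x)|\le C(1+|x|)^{-3}$. For the first term of $\hat\psi$, this follows from the shell argument after subtracting $h\,t(0)e^{-k^2}$. The second term is the transform of $P*\varphi^c$, and $\varphi^c$ is integrable because $\nu<2$.

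Put $w(x)=(1+|x|/R)^{-3}$ and $N_w=\sum_iw_i$, where $w_i=w(x_i)$. We write

$$\sum_{ij}w_i\psi_{ij}=\sum_{ij}\sqrt{w_iw_j}\,\psi_{ij}+\tfrac12\sum_{ij}\big(\sqrt{w_i}-\sqrt{w_j}\big)^2\psi_{ij}.$$

The first sum is at least $c\sum_aw_an_a^2$, by the bound on $\hat\psi$ and the positivity of $P$.

In the second sum we use $2n_an_{a'}\le n_a^2+n_{a'}^2$. For $|a-a'|\le R$ the squared difference is at most $Cw_a(1+|a-a'|)^2/R^2$, and otherwise it is at most $C(w_a+w_{a'})$. Summing against $(1+|a-a'|)^{-3}$ bounds the second sum in modulus by $(C/R)\sum_aw_an_a^2$. Therefore, for $R$ above a fixed constant and for any $B$,

$$\sum_iw_i\kappa_i\ge c\sum_aw_an_a^2-CN_w\ge BN_w-C_BR^2. \tag{B3}$$

For any $f\ge0$, Jensen's inequality and a shift of the integration variable give

$$\langle e^{\kappa_i}f\rangle\le\int d^2y\,P(y)\,\big\langle f(X^{i,-y})\big\rangle. \tag{B4}$$

Take $f=w_ie^{\tau N_w}$ and sum over $i$. A displacement raises $N_w$ by at most 1, and $P*w\le Cw$. Thus

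$$\Big\langle\sum_iw_ie^{\kappa_i}\,e^{\tau N_w}\Big\rangle\le Ce^\tau\big\langle N_we^{\tau N_w}\big\rangle .$$

Now use $e^{\kappa}\ge\kappa$ and (B3) with $B=Ce^{32}+1$. This gives $\partial_\tau\ln\langle e^{\tau N_w}\rangle\le CR^2$ for $0\le\tau\le32$. Since $w\ge1/8$ on $B_R$, (a) follows for large $R$, and for smaller $R$ by monotonicity.

(b) Taking $f=1$ in (B4) and using translation invariance gives $\langle\sum_{i\in a}e^{\kappa_i}\rangle\le C$. For $i$ in cell $a$, (B2) gives

$$\kappa_i\ge\varphi^c_{ij}-C-CT,\qquad T=\sum_{a'}(1+|a-a'|)^{-3}n_{a'}.$$

By (a) and convexity, $\langle e^{cT}\rangle\le C$. The event in (b) forces either $T\ge cM^\nu$ or $\kappa_i\ge cM^\nu-C$. Markov's inequality proves the claim.

(c) The average of $\Phi$ with weight $e^{-\tau\Phi}$ decreases with $\tau$. So $\langle\Phi\rangle$ is at most the uniform average of $\Phi$, which is at most $CN$. Since $\varphi^c\ge0$, $|W|\le CN$ and $\varphi^t(0)$ is bounded, (2) gives

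$$\sum_{\mathbf k\ne0}\frac{e^{-k/c}}{k}\,\bar S(\mathbf k)\le C\Omega .$$

This proves the first bound. For $q\ge1$, Parseval's identity for the density smoothed over a length $1/q$ gives $I(q)\le Cq^2\langle n_a^2\rangle\le Cq^2$. ∎

## Appendix C: Proof of Convergence

Let $s$ range over a compact subset of $(0,\infty)$. Define

$$(F,F')_s=s\langle FF'\rangle+\tfrac12\langle\nabla F\cdot\nabla F'\rangle ,$$

whose norm is equivalent to $\|\cdot\|$. Let $V=\sum_{i\in\alpha}v(x_i)$, with $v$ real, smooth and supported in $B_1$, and put $F=(s+K)^{-1}V$. The main task is to show that for every $\gamma<p/6$

$$\inf_{F_n\in\mathcal P_n}\|F-F_n\|^2\le Cn^{-\gamma}. \tag{C1}$$

Fix $0<\epsilon<1/20$. For large $n$, define the scales $\ell,M,R,R_1$ by

$$M=\ell^\epsilon,\qquad R=\ell M^9,\qquad R_1=R^{3/p},\qquad n=C_0R_1^2,$$

with $C_0$ a large constant. If $\Lambda\le20R_1$, then $N\le n$ and there is no error. We therefore assume $\Lambda>20R_1$.

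We call a quantity *negligible* if it is $O(\ell^{-m})$ for every $m$. The symbol $M^C$ denotes a power whose exponent does not depend on $\epsilon$. Let $\vartheta(r)$ be a smooth decreasing cutoff, equal to 1 for $r\le1$ and to 0 for $r\ge2$.

### 1. Cutoffs

For $a\in\mathbb Z^2$ put $q_a=\sum_j\vartheta(|x_j-a|)^2$. Put also

$$q_*=\sum_{i\ne j}\vartheta(|x_i|/2R)\,\vartheta(M|x_i-x_j|),$$

where only pairs with a singular core are included. Define

$$Y=\vartheta(2q_*)\prod_{|a|\le7R_1}\vartheta(q_a/M),\qquad y(x)=\sum_a\pi_a(x)\,\vartheta(q_a/2M).$$

Here $\pi_a$ is a smooth partition of unity with $\pi_a$ supported in $|x-a|\le1$.

Where $Y\ne0$, each of these cells holds at most $2M$ particles, and $y=1$ on $B_{3R}$. In addition, no particle in $B_{2R}$ has a singular partner within $1/M$. By the Lemma, $Y=1$ up to negligible probability. Each $|\nabla_iY|$ is bounded by a power of $\ell$, so $\|1-Y^2\|$ and $\langle|\nabla Y|^2\rangle$ are negligible.

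Put $V'=\sum_{i\in\alpha}v(x_i)y(x_i)$ and $F'=(s+K)^{-1}V'$. Then $\|F-F'\|$ is negligible. Since $|V'|\le CM$, the maximum principle gives $|F'|\le CM$.

For bounded $\Theta$, test the equation for $F'$ with $\Theta^2F'$:

$$\tfrac12\langle\Theta^2|\nabla F'|^2\rangle+\langle\Theta F'\,\nabla\Theta\cdot\nabla F'\rangle+s\langle\Theta^2F'^2\rangle=\langle\Theta^2F'V'\rangle .$$

The Cauchy-Schwarz inequality then gives

$$\langle\Theta^2|\nabla F'|^2\rangle\le CM^2\|\Theta\|^2. \tag{C2}$$

### 2. Freezing the long-ranged force

Split $b_i=b_i^{\rm near}+b^{\rm mid}(x_i)+b^{\rm far}(x_i)$ by multiplying the pair force with

$$\vartheta(r/\ell),\qquad \vartheta(r/R_1)-\vartheta(r/\ell),\qquad 1-\vartheta(r/R_1),$$

respectively. The term $-\nabla_iW$ belongs to $b_i^{\rm near}$. The two fields carry a component index, which we suppress.

*The far field.* Its kernel is odd, so it has no zero mode. Its Fourier coefficients are at most $C_m(1+kR_1)^{-m}$ for every $m$. For $kR_1\ge1$ this follows from (B1) by integrating by parts. For $kR_1\le1$, note that $\nabla\varphi^t$ has bounded coefficients, while the odd function $\vartheta(r/R_1)\nabla\varphi^t$ has coefficients of size at most $CkR_1$.

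By (6) and part (c) of the Lemma, $\langle|\nabla^jb^{\rm far}(x)|^2\rangle\le CR_1^{-p}$ for $j\le2$. Sobolev's inequality in each cell gives

$$\Big\langle Y^2\sum_{|x_i|\le2R}|b^{\rm far}(x_i)|^2\Big\rangle\le CMR^2R_1^{-p}\le CM/\ell . \tag{C3}$$

*The middle field.* Where $Y\ne0$, (B1) gives $|\nabla^jb^{\rm mid}|\le C_jM^2\ell^{-j}$ on $B_{4R}$. Expand $\vartheta(|x|/2R)\,b^{\rm mid}(x)$ in a real orthonormal Fourier basis on a square of side $10R$, and keep the wave numbers up to $M/\ell$. The remainder is negligible in the supremum norm.

The retained coefficients form a vector $\lambda(X)$ of dimension $N_\lambda\le CM^{20}$. For any such vector $\lambda$, let $b^\lambda(x)$ be the corresponding trigonometric polynomial. Then

$$|b^\lambda(x)-b^{\lambda'}(x)|^2\le CN_\lambda|\lambda-\lambda'|^2/R^2 .$$

The gradient of the middle kernel is at most $Cr^{-3}$ and vanishes for $r<\ell$. Where $Y\ne0$, Bessel's inequality therefore gives

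$$|\lambda(X)|\le CRM^2,\qquad \sum_j|\nabla_j\lambda(X)|^2\le CMR^2\ell^{-4}\le M^C\ell^{-2}.$$

The second bound says that the field varies slowly, and it is what allows us to freeze it.

Choose a smooth $\zeta$ supported in $[-1,1]$ with $\int\zeta^2=1$. Put $\delta=\ell^{-1/2}$ and

$$J_\lambda(X)=Y\prod_{l=1}^{N_\lambda}\delta^{-1/2}\,\zeta\Big(\frac{\lambda_l-\lambda_l(X)}{\delta}\Big).$$

Since $\int\zeta\zeta'=0$, we have $\int|\nabla J_\lambda|^2d\lambda=|\nabla Y|^2+CY^2|\nabla\lambda(X)|^2/\delta^2$. Hence

$$\int J_\lambda^2\,d\lambda=Y^2,\qquad \int\langle|\nabla J_\lambda|^2\rangle\,d\lambda\le M^C/\ell . \tag{C4}$$

Where $J_\lambda\ne0$ we have $|\lambda-\lambda(X)|^2\le N_\lambda\delta^2$, so

$$\sum_{|x_i|\le2R}|b^{\rm mid}(x_i)-b^\lambda(x_i)|^2\le M^C/\ell . \tag{C5}$$

Only $|\lambda|\le CRM^2$ occurs. For such $\lambda$ and large $\ell$, $|b^\lambda|\le M^{13}$ and $|\nabla b^\lambda|\le M^{14}/\ell\le1$.

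### 3. A local comparison dynamics

Let $e_{ij}(x)=-\vartheta(|x|/\ell)\nabla\varphi_{ij}(x)$, multiplied by $1-\vartheta(2M|x|)$ for singular pairs. Then $|e_{ij}|+|\nabla e_{ij}|\le CM^4(1+|x|)^{-2}$. For fixed $\lambda$ define $\sigma_i=\vartheta(|x_i|/R)$ and

$$\tilde b_i=y(x_i)\sum_{j\ne i}y(x_j)\,e_{ij}(x_i-x_j)-\nabla_iW+b^\lambda(x_i).$$

Where $J_\lambda\ne0$ and $|x_i|\le2R$, we have $\tilde b_i=b_i^{\rm near}+b^\lambda(x_i)$. With $Z_\lambda=\sum_i\sigma_i^4|b_i-\tilde b_i|^2$, the bounds (C3) and (C5) give

$$\int\langle J_\lambda^2Z_\lambda\rangle\,d\lambda\le M^C/\ell . \tag{C6}$$

Consider the diffusion $dx_i=\sigma_i\,d\mathsf B_i+\frac12\sigma_i^2\tilde b_i\,d\tau$, driven by independent Brownian motions $\mathsf B_i$. Its generator is $-\tilde K$, where

$$\tilde K=-\tfrac12\sum_i\sigma_i^2\big(\nabla_i^2+\tilde b_i\cdot\nabla_i\big).$$

Its coefficients are smooth for every particle number. Put

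$$f_\lambda(X)=\int_0^Me^{-s\tau}\,\mathbb E_X\,V'(X_\tau)\,d\tau .$$

This function is smooth, satisfies $|f_\lambda|\le CM$, and depends only on the particles in $B_{3R}$. By the backward Kolmogorov equation,

$$(s+\tilde K)f_\lambda=V'+O(Me^{-sM}). \tag{C7}$$

We claim that, for every configuration,

$$|\nabla_jf_\lambda|\le CM\exp\big(M^8-|x_j|/2\ell\big). \tag{C8}$$

Let $\xi_i(\tau)$ be the derivative of $x_i(\tau)$ with respect to one initial coordinate of particle $j$. Put $\Xi_a^2=\sum_{|x_i-a|\le4}|\xi_i|^2$.

Call a particle *active* if it lies within distance 1 of a lattice point $a$ with $q_a\le4M$. Each cell holds at most $CM$ active particles. For all other particles, $y(x_i)$ and its variation vanish.

By Cauchy-Schwarz, the variation of $q_a$ is at most $Cq_a^{1/2}\Xi_a$. For $i$ in cell $a$, the variation of $y(x_i)$ is therefore at most $C\Xi_a$. For active $i$ in cell $a$, the variation of the first term of $\tilde b_i$ is then at most

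$$CM^5\sum_{|a-a'|\le3\ell}(1+|a-a'|)^{-2}\,(\Xi_a+\Xi_{a'}).$$

Apply Itô's formula to $Q=\sum_i\tilde w(x_i)|\xi_i|^2$, with $\tilde w(x)=\exp\big(-\sqrt{1+|x|^2/\ell^2}\,\big)$. This weight changes by a bounded factor over distances of order $\ell$. The term just estimated therefore contributes at most $CM^6(\ln\ell)\,Q$ to the drift of $Q$.

All other terms contribute at most $CQ$, for three reasons:

- The Hessian of $W$ is bounded and has finite range.
- The frozen field satisfies $|\nabla b^\lambda|\le1$.
- We have $|\tilde b_i|\le\ell$, while the first two derivatives of $\sigma$ and of $\ln\tilde w$ are $O(1/\ell)$.

Thus $\mathbb E\,Q(\tau)\le e^{M^7\tau}\tilde w(x_j)$ for large $\ell$. The variation of $V'$ is at most $CMQ^{1/2}$, which proves (C8). In particular, $\nabla_jf_\lambda$ is negligible for $|x_j|\ge R=\ell M^9$.

### 4. The energy estimate

Fix $\lambda$ and drop it from the notation. Put $D=F'-f$ and $\Theta=JD$, so that $|D|\le CM$. The IMS formula reads

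$$(\Theta,\Theta)_s=(D,J\Theta)_s+\tfrac12\langle D^2|\nabla J|^2\rangle .$$

In $(f,J\Theta)_s$, split the gradient term of particle $i$ with the weights $\sigma_i^2$ and $1-\sigma_i^2$, and integrate the first part by parts. Terms containing $1-\sigma_i^2$ or $\nabla\sigma_i^2$ involve $\nabla_if$ only for $|x_i|\ge R$. On the support of $J$ there are at most $CMR^2$ particles in $B_{3R}$. Hence (C7) and (C8) give

$$(D,J\Theta)_s=\tfrac12\Big\langle J\Theta\sum_i\sigma_i^2(b_i-\tilde b_i)\cdot\nabla_if\Big\rangle+O\big(\ell^{-m}\|J\|\,\|\Theta\|\big)$$

for every $m$. The first term is at most $\frac12\langle J^2Z\rangle^{1/2}\langle\Theta^2|\nabla f|^2\rangle^{1/2}$.

Now $\Theta\nabla f=\Theta\nabla F'-D\nabla\Theta+D^2\nabla J$. By (C2),

$$\langle\Theta^2|\nabla f|^2\rangle^{1/2}\le CM\|\Theta\|+CM^2\langle|\nabla J|^2\rangle^{1/2}.$$

Young's inequality yields

$$\|\Theta\|^2\le CM^2\big\langle J^2Z+|\nabla J|^2\big\rangle+O(\ell^{-m})\|J\|^2 .$$

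Integrating over $\lambda$ and using (C4) and (C6), we obtain $\int\|\Theta_\lambda\|^2d\lambda\le M^C/\ell$.

Define $\tilde F=\int J_\lambda^2f_\lambda\,d\lambda$. Then

$$F'-\tilde F=(1-Y^2)F'+\int J_\lambda\Theta_\lambda\,d\lambda .$$

The first term has negligible norm by (C2). For the second we use Cauchy-Schwarz in $\lambda$, together with $\int J_\lambda^2\,d\lambda\le1$ and $\int\Theta_\lambda^2\,d\lambda\le CM^2$. Its squared norm is at most

$$C\int\Big(\|\Theta_\lambda\|^2+M^2\langle|\nabla J_\lambda|^2\rangle\Big)d\lambda .$$

Therefore

$$\|F-\tilde F\|^2\le M^C/\ell . \tag{C9}$$

### 5. Reduction to $n$-body terms

The function $\tilde F$ is smooth, symmetric within each component, and defined for every particle number. It is unchanged by adding or removing particles outside $B_{8R_1}$. By (C8) and the bounds on $\nabla_iY$ and $\nabla\lambda$, we have $|\tilde F|+|\nabla_i\tilde F|\le e^\ell$ for all configurations.

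By inclusion and exclusion,

$$\tilde F(X)=\sum_{X'\subset X}u(X'),\qquad u(X')=\sum_{X''\subset X'}(-1)^{|X'\setminus X''|}\,\tilde F(X'').$$

The coefficient $u(X')$ vanishes unless all particles of $X'$ lie in $B_{8R_1}$. Keeping the terms with $|X'|\le n$ defines $F_n\in\mathcal P_n$.

Let $\mathcal N$ be the number of particles in $B_{8R_1}$. The difference $\tilde F-F_n$ vanishes if $\mathcal N\le n$. Otherwise it and each of its one-particle gradients are at most $3^{\mathcal N}e^\ell$. Since $\mathcal N\,9^{\mathcal N}e^{\mathcal N}\le e^{4\mathcal N}$, part (a) of the Lemma gives

$$\|\tilde F-F_n\|^2\le2e^{2\ell-n}\langle e^{4\mathcal N}\rangle\le2\exp\big(2\ell-n+CR_1^2\big).$$

This is negligible when $C_0$ is large enough. Since $n=C_0(\ell M^9)^{6/p}$ and $\epsilon$ is arbitrarily small, (C9) proves (C1).

### 6. The response matrix

The function $F^{(n)}=(s+K_n)^{-1}V$ is the projection of $F$ onto $\mathcal P_n$ with respect to $(\cdot,\cdot)_s$. Hence

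$$\big\langle V(F-F^{(n)})\big\rangle=\big(F-F^{(n)},F-F^{(n)}\big)_s\le Cn^{-\gamma}.$$

The same identity, applied to plane-wave probes, shows that the matrix $\Delta(\mathbf k,-s)=G^{(n)}(\mathbf k,-s)-G(\mathbf k,-s)$ is positive semidefinite. Both $K$ and $K_n$ conserve momentum, and constants lie in $\mathcal P_n$. So the left side equals

$$\frac1\Omega\sum_{\mathbf k\ne0}|\hat v(\mathbf k)|^2\,\Delta_{\alpha\alpha}(\mathbf k,-s).$$

Choose $v$ with $|\hat v|\ge1/2$ for $k\le k_m$, and sum over $\alpha$. The norm of a positive semidefinite matrix is at most its trace, so (7) holds for $z=-s$.

Finally, let $E(z)$ be the left side of (7). It is the norm of a vector-valued analytic function, so $\ln E$ is subharmonic off $[0,\infty)$. The spectral theorem and part (c) of the Lemma give $E(z)\le C/\operatorname{dist}(z,[0,\infty))$.

For $\operatorname{Im}z>0$, consider the region

$$1/B<|z|<B,\qquad 1/B<\arg z<\pi .$$

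For any $\gamma_0<p/6$, we have $E\le C_Bn^{-\gamma_0}$ on its side $\arg z=\pi$, and $E\le C_B$ on the rest of its boundary. The maximum principle for subharmonic functions gives $E(z)\le C_Bn^{-\gamma_0h_B(z)}$, where $h_B$ is the harmonic measure of that side. As $B\to\infty$, $h_B(z)$ tends to $(\arg z)/\pi$. The lower half plane follows by Hermitian conjugation. This proves the theorem. ∎
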